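# ℵ₀-categorical C-minimal structures in arbitrary languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delon and Mourgues classified the ℵ₀-categorical C-minimal structures whose language consists of C alone. We allow an arbitrary language. Every such structure has a canonical finite decomposition, and we determine the possible factors together with their full induced structure. In particular, we classify all primitive ℵ₀-categorical C-minimal structures. The list of pure C-sets is recovered as a corollary, with a correction.

## 1. Results

Structures are countable, and finite structures count as ℵ₀-categorical. We identify structures with the same ∅-definable relations.

A C-set $M$ is the set of leaves of its canonical tree. Write $T$ for the set of nodes (non-leaves), and $br(a)$ for the *branch* of nodes below $a\in M$. The *thick cone* $[t]$ is the set of leaves $\ge t$. For a node $t$, it is partitioned by the set $R_t$ of *cones* at $t$. These sets have *base* $t$. A *ball* is $M$, a point, a cone or a thick cone.

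Call an expansion of a C-set **tame** if it is ℵ₀-categorical and C-minimal. C-minimality means that every definable subset of $M$ is a Boolean combination of balls [HM, MS].

### Previous results

Tame structures have been classified in three cases.

* Pillay and Steinhorn [PS] treated o-minimal structures.
* Cherlin, Mills and Zilber treated primitive strongly minimal structures, where C is trivial [CHL, Z].
* Delon and Mourgues [DM] treated pure C-sets. They point out that, unlike [PS], their result allows no additional structure. See also [Ba] for pure ℵ₀-categorical trees.

For expansions of general C-sets, Maalouf [Ma] and Delon–Maalouf [DMa] construct infinite groups, assuming exchange, non-triviality and further hypotheses. We know of no previous classification of tame expansions of densely branching C-sets.

### New results

We use the following pure C-sets, where $2\le k\le\aleph_0$ and $1\le m\le\aleph_0$.

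* $S_k$ has one node and $k$ leaves.
* $L_m$ has a copy of $\mathbb Q$ as its set of nodes, with $m$ leaves attached at each node. $L_m^+$ has one more leaf, above all the nodes. Thus $L_1$ is interdefinable with $(\mathbb Q,<)$.
* $D_k$ has dense branches without endpoints, and $k$ cones at each node.

A **block** is a tame structure with more than one node and a 2-transitive automorphism group.

**Theorem A.** Every tame structure $M$ has a canonical chain of ∅-definable equivalence relations $M^2=E_0\supseteq\dots\supseteq E_n$, with $E_n$ equality. Each class is $M$, a point, or a union of cones at one node. For each $E_i$-class $Y$ with $|Y|>1$, the quotient $Y/E_{i+1}$, with the full structure induced over the code of $Y$, is one of:

1. a finite or strongly minimal structure with trivial C;
2. the pure C-set $L_1$ or $L_1^+$;
3. a block.

The main work is to classify the blocks. A *local group* is a closed 2-transitive group $N\le \mathrm{Sym}(R)$, with $2\le|R|\le\aleph_0$, which for infinite $R$ is the automorphism group of an ℵ₀-categorical strongly minimal structure. By [CHL, Z], the infinite local groups are $\mathrm{Sym}(R)$ and the groups between PGL and PΓL, or between AGL and AΓL, over a finite field. In particular, $N$ has finite index in its normalizer.

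A **datum** consists of a local group $N$, a group $H$ with $N\trianglelefteq H\le\mathrm{Sym}(R)$, and the following.

* **Type I.** Nothing else.
* **Type II.** A closed transitive subgroup $K\le N$ which is normal in $H$.
* **Type III.** A finite field $F$ and an $F$-affine structure on $R$, with translation group $K$, such that $K\le N\le \mathrm{AGL}_F(R)$ and $H\le \mathrm{A\Gamma L}_F(R)$. In addition, $F_0$, which is a subfield of $F$ or the symbol $*$.

A **realization** of a datum is a countable C-set $M$ whose branches are dense without endpoints, with *labels*, that is, bijections $\ell_t:R_t\to R$.

In types II and III it also has a *level function* $\mathrm{lev}:T\to\Gamma$, which maps every branch isomorphically onto a linear order $\Gamma$. Put $v(x,y)=\mathrm{lev}(x\wedge y)$.

In type III, $M$ is moreover a subset, meeting every cone, of a C-set $V$ with the same nodes, and:

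* $V$ is an $F$-affine space, and $v(x,y)$ depends only on $F(x-y)$;
* the labels are affine, with linear part depending only on the level;
* $M$ is an affine basis of $V$ if $F_0=*$, and the $F_0$-affine span of an affine basis otherwise.

The *local action* of a C-automorphism $g$ at $t$ is $g_t=\ell_{gt}\,g\,\ell_t^{-1}$. Let $U$ be the group of C-automorphisms $g$ of $M$ such that:

* all $g_t$ lie in a single coset of $N$ in $H$;
* in types II and III, $g$ induces an automorphism of $\Gamma$, and $g_tK$ depends only on $\mathrm{lev}(t)$;
* in type III, $g$ extends to a semi-affine C-automorphism of $V$.

**Theorem B.** Every datum has a realization. The resulting group $U$ is independent of the realization up to isomorphism, and is the automorphism group of a block. Every block arises in this way from a datum, which is unique up to isomorphism.

**Corollary C.** The infinite primitive ℵ₀-categorical C-minimal structures, in any language, are exactly the structures of the infinite local groups with trivial C, the order $(\mathbb Q,<)$, and the structures of types I, II and III.

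For example, $D_2$ has exactly four primitive tame expansions, including itself, and $D_3$ has exactly five. The pure blocks are those of type I with $N=\mathrm{Sym}(R)$. In type III with $F_0=*$, algebraic closure on $M$ is trivial, yet $M$ interprets an infinite group.

Write $Q[P_q]$ for the C-set obtained from $Q$ by replacing each leaf $q$ by a C-set $P_q$.

**Corollary D** (cf. [DM]). The tame pure C-sets form the smallest class which contains the point and is closed under substitutions $Q[P_q]$, with $Q\in\{S_k,L_m,L_m^+,D_k\}$, such that:

1. all $P_q$ are copies of one transitive C-set, except possibly at finitely many leaves of $S_k$ or at the top leaf of $L_m^+$;
2. if $q$ has no predecessor, then $P_q$ is a point or has a root.

**A correction.** Theorem 7.1 of the arXiv version of [DM] also admits the dense trees of colour $(m,\mu)$ with $m\ge1$ and $\mu\ge2$. These have $m$ leaves and $\mu$ infinite cones at each node, and they are not C-minimal. Fix a leaf $a$, and consider the definable set of $x\ne a$ whose cone at $x\wedge a$ is a singleton. Given finitely many parameters including $a$, take a node $t$ below all their meets. Take a leaf attached at $t$, and a point of an infinite cone at $t$ that misses $a$. These have the same quantifier-free type over the parameters, but only the first belongs to the set.

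**Scope and credit.** We do not classify the ways in which different factors can be linked in an imprimitive structure that is not pure. Prescribed local actions come from [BM]; see [DMW] for a dense version. We use generic types of balls as in [HK]. Building groups from germs follows the tradition of [Ma, DMa].

## 2. Preliminaries

Let $M$ be tame and $G=\mathrm{Aut}(M)$. The letter $A$ denotes a finite subset of $M$, and $B$ a finite subset of $M^{eq}$. Put $\overline B=\mathrm{acl}^{eq}(B)$. "Definable" allows parameters. Ryll-Nardzewski's theorem gives the following.

**(F1)** A $G_B$-invariant subset of a sort is $B$-definable. The set $\overline B$ meets each sort in a finite set, whose size is bounded in terms of the length and sorts of $B$. Hence a definable injection of a definable set into itself has finite orbits. It is therefore onto, and it is the identity if it is increasing for a linear order.

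**Lemma 1.** Every $\overline B$-definable subset of $M$ is a Boolean combination of the finitely many balls in $\overline B$. Naming $\overline B$ preserves tameness.

*Proof.* Call a ball *irreducible* if it is not a finite union of proper subballs. A reducible ball is a thick cone with finitely many cones. Repeated splitting produces balls algebraic over the original ball, so it terminates by (F1).

Any two balls are nested or disjoint. So the indicator function of a definable set is a sum modulo 2 of indicators of irreducible balls. This expression is unique, since a maximal ball in a nontrivial relation would be covered by smaller ones. The balls in it are therefore algebraic over the set.

It follows that there are finitely many 1-types over each $\overline BA$, which gives the last assertion. ∎

**(F2)** Each $R_t$ is finite or strongly minimal. Each definable downward closed chain in $T$ is o-minimal. Both facts follow by pulling a definable subset back to $M$; cf. [HM, Lemma 2.7].

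**(F3)** [PS, Theorem 6.1] In an ℵ₀-categorical o-minimal structure, each nonalgebraic 1-type is a dense interval without endpoints, whose induced structure is its order. Between two such types there is at most one ∅-definable bijection, and it is monotone. Every element of $\mathrm{dcl}(a_1\dots a_n)\setminus\mathrm{dcl}(\emptyset)$ is the image of some $a_i$ under such a bijection.

We apply (F3) and the o-minimal monotonicity theorem to two chains by placing one after the other, with a point between them.

**(F4)** Let $u$ lie in a dense o-minimal $\overline B$-definable order, and let $y\in\overline{Bu}\setminus\overline B$. Then $u\in\overline{By}$. In particular, $y$ lies in no $\overline B$-definable strongly minimal set.

Indeed, otherwise the conjugates of $\mathrm{tp}(u/\overline By)$ give an infinite definable family of open intervals, with each point in at most $k$ of them for some $k$. Their left endpoints form an infinite set, which contains an interval. Choosing left endpoints successively there gives $k+1$ overlapping members, a contradiction. The last assertion holds because an infinite order cannot have Morley rank 1.

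**(F5)** Let $Y$ and $O$ be $B$-definable, with $Y$ finite or strongly minimal. The type over $BO$ of a tuple from $Y$ is isolated. So is the type of any tuple over $BY$.

Indeed, by ℵ₀-categoricity, equality of these types is decided by finitely many formulas $\varphi$. Each is stable, because one side ranges over a power of $Y$. The $\varphi$-types are thus definable over the parameter set, and specifying their definitions isolates the type.

**(F6)** An open 2-transitive subgroup of a local group has finite index.

For infinite $R$, such a subgroup is the stabilizer of an imaginary $z$. Over any $e\in R$ the geometry is modular, so $z$ is interalgebraic over $e$ with a finite subset of $R$ (see [P]). By 2-transitivity, $\mathrm{acl}(ze)\cap R=\{e\}$, so $z\in\mathrm{acl}(e)$. Taking $e$ independent from $z$ gives $z\in\mathrm{acl}(\emptyset)$.

## 3. The decomposition

*Proof of Theorem A.* For $|M|>1$ we define $E_1$.

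**Case 1: $T$ has a root.** The classes are the cones at the root. Apply (F2).

**Case 2: there is no root, but there is a nonempty ∅-definable chain of nodes.** Its downward closure has an initial segment $I$ which is a complete type. Any two downward closed nonempty chains share an initial segment, so $I$ is canonical.

Send $x$ to $\infty$ if $I\subseteq br(x)$, and to $\max(I\cap br(x))$ otherwise. The classes are the nonempty fibres. The fibre over $t\in I$ consists of all cones at $t$ but one. By (F2), the fibre over $\infty$ is empty, a point or a thick cone. By (F3), the quotient is $L_1$ or $L_1^+$.

**Case 3: there is no nonempty ∅-definable chain of nodes.** Then $M$ is the only ball in $\overline\emptyset$, so $G$ is transitive. Let $e(a)$ be the least element of $\overline a\cap(br(a)\cup\{a\})$. Every ball in $\overline a$ other than $M$ lies in $[e(a)]$. So the pairs $(a,b)$ with $b\notin[e(a)]$ form one orbit.

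If these pairs satisfied $e(b)\le a\wedge b$, then $e(M)$ would be an invariant chain of nodes. Hence $b\notin[e(a)]$ implies $[e(a)]\cap[e(b)]=\emptyset$.

If $e(b)<e(a)$, choose $c\in[e(b)]\setminus[e(a)]$. Then $[e(b)]$ meets both $[e(a)]$ and $[e(c)]$, so $b$ lies in both. But these two sets are disjoint. So the sets $[e(a)]$ partition $M$, and we take them as the classes. The quotient is tame, 2-transitive and has no root. It is thus a block.

Each class is tame with the structure induced over its code, so we can repeat the construction inside each class. The resulting relations are invariant, and decrease strictly until equality is reached. There are only finitely many invariant binary relations. ∎

Corollary C follows from Theorems A and B. In a primitive structure $E_1$ is equality. A primitive ℵ₀-categorical strongly minimal structure is 2-transitive, because interalgebraicity is an invariant equivalence relation with finite classes.

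*Proof of Corollary D.* We show by induction on $n$ that the underlying C-set of any tame structure lies in the class.

In Case 1 take $Q=S_k$. If $k$ is infinite, the union of all but finitely many cones is one type, by Lemma 1. In Case 2 take $Q=L_m$ or $L_m^+$. The points outside the fibre over $\infty$ form one type, again by Lemma 1. In Case 3 take $Q=D_k$. Conditions 1 and 2 hold in each case.

Conversely, each listed $Q$ is tame. This is immediate except for $D_k$, which is covered by §4. By condition 2, each $P_q$ is a ball of $Q[P_q]$.

Given a finite $A$, let $Z\subseteq Q$ be the finite set of leaves $q$ which are exceptional or for which $P_q$ meets $A$. Consider the automorphisms that preserve the partition into the $P_q$ and fix $A$ and $Z$ pointwise. Their orbits are stabilizer orbits inside the $P_q$ with $q\in Z$, and preimages of the other $\mathrm{Aut}(Q)_Z$-orbits. These are finitely many Boolean combinations of balls, so $Q[P_q]$ is tame. ∎

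## 4. Realizations

Fix $0\in R$. Take the finitely supported functions $\mathbb Q\to R$, and let $v(x,y)$ be the least point where $x$ and $y$ differ. Label the cones at a node of level $\gamma$ by their value at $\gamma$. This realizes types I and II.

In type III, take this space as $V$. Its countably many cones are infinite-dimensional affine subspaces, so we can choose an affine basis meeting all of them. This gives $M$.

Let $\langle A\rangle$ be the affine span of $A$ in type III, and $A$ itself otherwise. A *meet* of $\langle A\rangle$ is a node $x\wedge y$ with $x,y\in\langle A\rangle$.

A bijection $f:A\to A'$ between finite subsets of two realizations is a **partial isomorphism** if:

* it extends, affinely in type III, to a C-isomorphism $\langle A\rangle\to\langle A'\rangle$;
* at each meet $t$, the induced partial map of labels extends to some $n_t\in N$;
* in types II and III, it preserves order and equality among the levels of meets, and the $n_t$ can be chosen with $n_tK$ depending only on the level.

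Write $U^\circ$ for the group $U$ obtained with $H=N$. Call a structure *connected* if $\overline\emptyset=\mathrm{dcl}^{eq}(\emptyset)$. Equivalently, its automorphism group has no proper closed subgroup of finite index.

**Proposition 2.** Partial isomorphisms have the back-and-forth property. The group $U^\circ$ is the automorphism group of a connected block.

*Proof.* We extend $f$ to a point $x$, and may assume $A\ne\emptyset$. If $x\in\langle A\rangle$, then $x$ lies in $A$ or in its $F_0$-span, so its image lies in $M'$.

Otherwise choose $e\in\langle A\rangle$ with $t=x\wedge e$ maximal. Choose $t'<f(e)$ in the corresponding position relative to the meets (type I) or to their levels (types II and III). Choose $n_t$ as follows.

* If $t$ is a meet, then $n_t$ is given.
* If $t$ is not a meet but has the level of one, take $n_t$ in the prescribed coset, sending the label of $e$ to that of $f(e)$. This is possible because $K$ is transitive.
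* Otherwise take any $n_t\in N$ sending the label of $e$ to that of $f(e)$.

Let $x'\in M'$ lie in the cone at $t'$ whose label is the $n_t$-image of the label of $x$. This cone misses $\langle A'\rangle$. In types I and II we are done.

In type III, regard $v$ as a valuation on vectors. For $w\in\langle A\rangle-e$ and $\mu\neq0$, maximality gives
$$v(\mu(x-e)+w)=\min(\mathrm{lev}(t),v(w)),$$
and likewise on the other side. At the level of $t$, the extended map acts on leading terms by the linear part of $n_t$. At other levels it acts as before. So the extension is a partial isomorphism.

Since $N$ and $K$ are closed, $U^\circ$ consists of the permutations all of whose finite restrictions are partial isomorphisms. So it is closed, and it induces every partial isomorphism. In particular it is 2-transitive.

Now take $f=\mathrm{id}_A$. Cut the finitely many branches of $\langle A\rangle$ at the meets or, in types II and III, at their levels. Points leaving these branches within one resulting open interval are conjugate over $A$, because $N$ is 2-transitive.

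At a cutting node, each cone missing $\langle A\rangle$ lies in one orbit. If $R$ is infinite, all but finitely many of these cones lie in the same orbit, because the stabilizer in $N$ of all labels involved has a cofinite orbit. Thus $U^\circ_A$ has finitely many orbits on $M$, all Boolean combinations of balls. This proves tameness.

Finally, let $\mathbf a,\mathbf a'$ be conjugate tuples. Let $\mathbf c$ contain representatives of all classes of an invariant equivalence relation with finitely many classes. All cones are conjugate. So after conjugating $\mathbf c$, we may assume that $\mathbf a\mathbf a'$ lies in a cone missing $\langle\mathbf c\rangle$. In types II and III we also take the base of this cone above the levels of all meets of $\langle\mathbf c\rangle$. Then $\mathbf a\mathbf c\mapsto\mathbf a'\mathbf c$ is a partial isomorphism, so $\mathbf a$ and $\mathbf a'$ are equivalent. This proves connectedness. ∎

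## 5. Skeleta and levels

In §§5–8, **$M$ is a connected block**.

Since $G_a$ is transitive on $br(a)$, each branch is dense without endpoints. The only balls in $\overline a$ are $M$ and $\{a\}$. These remarks do not use connectedness. With Lemma 1, they show that naming $\overline\emptyset$ in any block gives a connected block.

The **skeleton** $S(B)$ is the union of all $\overline B$-definable chains in $T$. It is $B$-definable and is a finite union of downward closed chains. It contains every node in $\overline B$. Its branching nodes and maximal nodes lie in $\overline B$. In particular, $S(a)=br(a)$ and $S(\emptyset)=\emptyset$.

The skeleton is *closed*: if it contains every node below a node $s$, then it contains $s$. Otherwise one of its defining chains would be $(-\infty,s)$, which determines $s$.

For $x\in T\cup M$, let $\pi_B(x)$ be the greatest node of $S(B)$ that is $\le x$. Set $\pi_B(x)=-\infty$ if no node of $S(B)$ is $\le x$, and $\pi_B(x)=x$ for points $x\in\overline B$. By (F2) and closedness this covers all cases.

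At a node $s\in S(B)\setminus\overline B$, exactly one cone contains nodes of $S(B)$. So $s=\pi_B(y)$ for some $y\in M$.

A cone is **free over $B$** if it contains no node of $S(B)$. By Lemma 1, its points then all have the same type over $\overline B$.

**Lemma 3.** Let $u$ lie in a dense o-minimal $\overline B$-definable order. Let $x\in M$ and $u\in\overline{Bx}\setminus\overline B$. Then $\pi_B(x)$ is a node interalgebraic with $u$ over $B$.

*Proof.* We first show that if $s\in(T\cup M)\cap\overline{Bu}\setminus\overline B$, then $\pi_B(s)$ is a node outside $\overline B$.

Let $s$ be a counterexample minimal in the tree order. Let $r=\pi_B(s)$, and let $Q$ be the orbit of $s$ over $\overline B$. No node of $(r,s)$ lies in $\overline{Bu}$.

Suppose $Q$ has an infinite antichain. By Ramsey's theorem it has one, $(s_i)$, in which the meets $s_i\wedge s_j$ for $i<j$ are either constant, or a strictly monotone function of $i$ alone or of $j$ alone. Each $s_i$ is algebraic over $B$ and a conjugate $u_i$ of $u$.

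If the meets have a constant value $t$, the cone at $t$ of some $s_i$ lies in $\overline{Btu_i}\setminus\overline{Bt}$. This contradicts (F4).

Otherwise we find $s_i$ and $t\in(r,s_i)$ with $s_i\wedge s_j=t$ for as many $j$ as we like. By minimality, $t\notin\overline{Bs_i}$. So (F4) puts all these $s_j$ in $\overline{Bs_it}$, contradicting the bound in (F1).

By saturation, antichains in $Q$ therefore have bounded size. So $s$ is a node and $Q$ has finitely many maximal chains, each definable. Hence $s\in S(B)$ and $s=r$, a contradiction.

Now let $Z$ be the finite set $S(B)\cap\overline{Bu}\setminus\overline B$. By (F4), a ball in $\overline{Bu}\setminus\overline B$ has its base outside $\overline B$. So for some $z\in Z$, the ball is contained in $\pi_B^{-1}(z)$, or equals $\{y:\pi_B(y)\ge z\}$ or $\{y:\pi_B(y)>z\}$.

Suppose $\pi_B(x)\notin Z$. Each $z\in Z$ is the value at $u$ of a $\overline B$-definable function into a chain, continuous at $u$. Let $g\in G_{\overline B}$ move $u$ sufficiently little. Then for each $z\in Z$ we have $gz\ne\pi_B(x)$, and $gz<\pi_B(x)$ holds exactly when $z<\pi_B(x)$.

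So $x$ and $g^{-1}x$ lie in the same balls of $\overline{Bu}$. By Lemma 1, $gu\equiv_{\overline Bx}u$. This contradicts $u\in\overline{Bx}$. Hence $\pi_B(x)\in Z$, and (F4) finishes the proof. ∎

**Lemma 4.** Let $I,J$ be infinite intervals of $T$ which are complete types over $\overline A$. Any definable monotone bijection $f$ between open subintervals of $I$ and $J$ agrees on some interval with a $\overline A$-definable monotone bijection $I\to J$.

*Proof.* Let $f$ be defined over $B\supseteq A$. Choose $s_0<s$ in its domain with $s\notin\overline{Bs_0}$.

By (F1), $f(s)$ is the only $t\in J$, on the appropriate side of $f(s_0)$, such that the closed interval between $f(s_0)$ and $t$ is in definable bijection with $[s_0,s]$. This description is invariant, so $f(s)\in\mathrm{dcl}(\overline A,s_0,f(s_0),s)$.

Also $f(s)\notin\overline{Bs_0}$. So (F3) gives a $\overline A$-definable monotone bijection $h:I\to J$ with $h(s)=f(s)$. As $s\notin\overline B$, the two maps agree near $s$. ∎

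In particular, a definable monotone bijection between open intervals of one branch has a fixed point.

**Proposition 5.** Either $M$ has a ∅-definable level function, or, for every $A$, the nodes in $\overline A$ are just the meets of points of $A$.

*Proof.* Suppose two distinct nodes of some $S(B)\setminus\overline B$ are interalgebraic over $B$. By monotonicity, there is a definable monotone bijection without fixed points between two open intervals of $T$.

No subintervals corresponding under it lie on one branch. So after shrinking, the intervals lie in $(r,a)$ and $(r,b)$, where $a,b\in M$ and $r=a\wedge b$.

By Lemma 3 and (F3), $\overline{ab}\cap br(a)=\{r\}$. Hence $(r,a)$ and $(r,b)$ are complete types over $\overline{ab}$. Lemma 4 gives a unique $\overline{ab}$-definable monotone bijection $f_{ab}:(r,a)\to(r,b)$.

By 2-transitivity these maps exist for all pairs, and they are all increasing or all decreasing. If $b\wedge c>r$, then $f_{ac}f_{ab}^{-1}$ is increasing, and by Lemma 4 it agrees with $f_{bc}$ on an interval. So they are all increasing.

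Extend them by the identity to isomorphisms $br(a)\to br(b)$. By (F1), these are compatible under composition. Identifying the branches along them gives an invariant level function.

Suppose instead that no such nodes exist. Fix $y\in M$ and add the points of $A$ one at a time. By Lemma 3, a node of $br(y)$ that becomes algebraic on adding $a$ must be $y\wedge a$. So $\overline{Ay}\cap br(y)$ consists of nodes $y\wedge a$ with $a\in A$.

Each $s\in S(A)\setminus\overline A$ is some $\pi_A(y)$, and therefore lies below a point of $A$. By density this holds for all of $S(A)$. Taking $y\in A$ gives the assertion. ∎

Call $M$ **levelled** if it has a ∅-definable level function, and **unlevelled** otherwise.

## 6. Levelled blocks

Assume $M$ is levelled. Put $\Gamma(B)=\Gamma\cap\overline B$ and $d_B(x)=\mathrm{lev}(\pi_B(x))$. The level of a ball is that of its base. Points have level $+\infty$, and $M$ has level $-\infty$.

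Write $x_\gamma$ for the node of level $\gamma$ below $x$, and $Y_\gamma$ for the set of nodes of level $\gamma$ in $Y$. Thus $S(B)_\gamma$ is a finite subset of $\overline{B\gamma}$. An *isometry* is a map preserving $v$.

**Lemma 6.** Let $x\in M$ and $\beta,\gamma\in\Gamma$.

(a) We have $\Gamma(B\beta)=\Gamma(B)\cup\{\beta\}$ and $\Gamma(Bx)=\Gamma(B)\cup(\{d_B(x)\}\cap\Gamma)$. Also $S(B\beta)=S(B)$.

(b) $S(Bx)_\gamma=S(Bx_\gamma)_\gamma$.

(c) If $s\in S(Bx)_\gamma\setminus S(B)$, then $x_\gamma\in S(Bs)$ and $d_B(s)=d_B(x)$.

(d) If $E$ is a ball of level $<\gamma$, then $S(BE)_\gamma=S(B)_\gamma$.

(e) In (c), suppose $\gamma\in B$. Then there are cones $D,D'$ of level $<\gamma$ and a $BDD'$-definable isometry of $D_\gamma$ onto $D'_\gamma$ taking $x_\gamma$ to $s$.

*Proof.* (a) The first equation follows from monotonicity and the remark after Lemma 4. The second then follows from Lemma 3.

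Suppose $s\in S(B\beta)\setminus S(B)$. By closedness we may lower $s$ so that $\mathrm{lev}(s)\notin\Gamma(B\beta)$. Choose $y$ with $\pi_{B\beta}(y)=s$. Then $\mathrm{lev}(s)\in\Gamma(By\beta)$, which forces $\mathrm{lev}(s)=d_B(y)$. So $s\in S(B)$, a contradiction.

We record a consequence.

(†) *Let $s\in S(Bx)\setminus S(B)$ have level $\beta\notin\Gamma(Bx)$, and let $\pi_{Bx}(y)=s$. Then $\pi_{By}(x)=x_\beta$.*

Indeed, $d_B(y)<\beta$, so $\beta\in\Gamma(Byx)\setminus\Gamma(By)$. Now apply (a).

(b) Let $x'_\gamma=x_\gamma$, and let $s,y$ be as in (†) with $\beta<\gamma$. Then $x$ and $x'$ lie in one cone free over $By$. An automorphism over $By$ taking $x$ to $x'$ fixes $x_\beta$. It therefore fixes $\beta$ and $s=y_\beta$, so $s\in S(Bx')$.

By closedness and symmetry, the finite set $S(Bx)_\gamma$ depends only on $x_\gamma$. It is thus contained in $S(Bx_\gamma)$. The reverse inclusion follows from (a).

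(c) By (a) and (b), $x_\alpha\in S(B)$ implies $S(Bx)_\alpha=S(B)_\alpha$. Hence $d_B(x)\le d_B(s)<\gamma$.

For $\beta<\gamma$ close to $\gamma$, choose $y$ with $\pi_{Bx}(y)=s_\beta$. By (†), (b) and (a),
$$x_\beta\in S(By)_\beta=S(Bs_\beta)_\beta\subseteq S(Bs).$$
By closedness, $x_\gamma\in S(Bs)$. Exchanging $x$ with a point above $s$ gives the reverse inequality.

(d) Suppose $s\in S(BE)_\gamma\setminus S(B)$. By (a), $s\in S(Bx)$ for every $x\in E$. By (c), the infinite set $E_\gamma$ then lies in $S(Bs)_\gamma$, which is impossible.

(e) Choose $\beta<\gamma$ with $\Gamma(Bx)\cap[\beta,\gamma)=\emptyset$. Then $d_B(s)=d_B(x)<\beta$. Let $D,D'$ be the cones of level $\beta$ containing $x$ and $s$. By (d), both are free over $BDD'$, so $G_{BDD'}$ is transitive on each.

The skeleton $S(Bx)$ does not branch at levels in $(\beta,\gamma)$. So it has exactly one node in $D'$ at each level $\alpha\in(\beta,\gamma]$. The same holds for $S(Bx')$ for every $x'\in D$, and by (b) this node depends only on $x'_\alpha$.

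We obtain a $BDD'$-definable map $D_\gamma\to D'_\gamma$ which takes $x_\gamma$ to $s$ and does not decrease $v$. By (c), the same construction gives such a map in the other direction. By transitivity the two maps are mutually inverse, so both are isometries. ∎

## 7. Recovering the affine space

Let $M$ be levelled. Fix $\delta\in\Gamma$ and put $X=T_\delta$. In this section we identify a cone $D$ of level $<\delta$ with $D_\delta$. Lemmas 6(a) and 1 give two facts.

**(7.1)** For $a_0,\dots,a_n\in X$, the set $\Gamma(a_0\dots a_n)$ has at most $n$ elements other than $\delta$.

**(7.2)** Let $a\in X\cap\overline B$ and $-\infty\le\alpha<\beta\le\delta$. If $\Gamma(B)$ misses $(\alpha,\beta)$, then all $x\in X$ with $\alpha<v(x,a)<\beta$ have the same type over $\overline B$.

In particular, $G_\delta$ is 2-transitive on $X$.

A *germ* $\phi:a\to b$ is the germ at $a$ of a definable isometry from one cone onto another, taking $a$ to $b$. Call $M$ **degenerate** if there is no germ with $a\ne b$, and **affine** otherwise. This does not depend on $\delta$. In the affine case there are germs between all pairs in $X$.

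**Proposition 7.** Suppose $M$ is affine. Then the sets $T_\delta$ are canonically affine spaces over one finite field $F$, and the projections between them are affine. The dilations $x\mapsto\lambda x+c$ with $\lambda\in F^\times$ are definable isometries. Every germ is the germ of exactly one dilation.

*Proof.* **Step 1: there are finitely many germs $a\to b$.**

Let $f$ represent such a germ and be defined over $B_n$, where $B_i=abc_1\dots c_i$ and $c_i\in M$. Take $x\ne a$ in its domain such that $\gamma=v(x,a)$ satisfies $\Gamma(B_n)\cap[\gamma,\delta)=\emptyset$.

Suppose $f(x)\in S(B_ix)\setminus S(B_{i-1}x)$ for some $i\geq1$. Since $v(f(x),b)=\gamma$, Lemma 6(c) gives $d_{B_{i-1}x}(c_i)\in[\gamma,\delta)$. Since $x_\gamma=a_\gamma$, Lemma 6(a,b) gives $S(B_{i-1}x)_\gamma=S(B_{i-1})_\gamma$. Hence $d_{B_{i-1}}(c_i)\in[\gamma,\delta)$, contrary to the choice of $\gamma$.

So $f(x)\in\overline{abx}$ for all $x$ near $a$. By (7.2), representatives of distinct germs differ everywhere on a punctured neighbourhood of $a$. So (F1) bounds the number of germs. In particular, $G_{\overline{ab}}$ fixes each of them.

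**Step 2: canonical representatives.** *Let $\phi:a\to b$ with $a\ne b$. Let $D,D'$ be the cones of $a,b$ at $a\wedge b$. Then $\phi$ is represented by a unique $\overline{ab}$-definable isometry $f_\phi$ of $D$ onto $D'$.*

Uniqueness follows from (7.2). For existence, let $f_{\mathbf c}$ be a representative, with parameters $\mathbf c$ from $M$. By Step 1, every conjugate of $\mathbf c$ over $\overline{ab}$ also gives a representative.

Fix $\gamma\in(v(a,b),\delta)$, and call $B$ *clear* if $\Gamma(B)$ misses $[\gamma,\delta)$. We claim that for clear $B_1,B_2\supseteq\{a,b\}$, some conjugate $\mathbf c'$ makes both $B_1\mathbf c'$ and $B_2\mathbf c'$ clear.

Choose its coordinates one at a time, adding them to $B_1$ and $B_2$. Let $B$ consist of $a,b$ and the coordinates already chosen. We must realize a type over $\overline B$, which is a ball $E\in\overline B$ minus finitely many proper subballs.

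If $E$ has level $\ge\delta$, any realization works, by Lemma 6(a). Otherwise $E$ has level $<\gamma$, and the type contains a cone of level $<\gamma$. We then choose a realization $x$ with $x_\gamma\notin S(B_1)\cup S(B_2)$, and Lemma 6(a) applies again. This proves the claim.

If $ab\mathbf c'$ is clear, then $f_{\mathbf c'}$ is defined on $\{x:v(x,a)\ge\gamma\}$. Any two such representatives agree there, since by the claim and (7.2) both agree with a third. Letting $\gamma$ decrease, we obtain an isometry of $D$ onto $D'$. It is invariant over $\overline{ab}$, as required.

**Step 3: $f=f_\phi$ is the canonical representative of its germ at every $z\in D$.**

Let $z\ne a$. Let $f_z:D\to D'$ be the canonical representative of the germ of $f$ at $z$, and let $E$ be the cone of $z$ at $a\wedge z$. Both maps are $\overline{abz}$-definable. So by (7.1) and (7.2) they agree on $E$.

Let $z'\in E\setminus\{z\}$. The maps $f_z$ and $f_{z'}$ agree on $E$, and both are definable over $\overline{zf(z)z'}$. The set of $x$ with $v(a,b)<v(x,z)<v(z,z')$ lies in one type over these parameters. It meets $E$ and contains $D\setminus E$. Hence $f_z=f_{z'}$.

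This has two consequences. First, $f_z$ is definable over $\overline{abE}$. So by Lemma 6(d),
$$f_z(a)\in S(ab)_\delta\cap D'=\{b\}.$$
Second, $f_z$ is the canonical representative of its germ at $z'$. Since $D\setminus\{z\}$ is one type over $\overline{zf(z)}$, the same holds at $a$.

Therefore $f_z$ is $\overline{ab}$-definable. It agrees with $f$ at $a$ and at $z$, so it equals $f$ by (7.2).

**Step 4: a global group.**

Let $\phi:a\to b$ and $\psi:b\to u$, with $a\ne b$ and $v(a,u)<v(a,b)$. By (7.1) and (7.2) over $abu$,
$$f_{\psi\phi}=f_\psi f_\phi\quad\text{on the domain of }f_\phi.\tag{7.3}$$

Now take any germ $\phi:a\to b$ and any $x\in X$. Choose $u$ with $v(u,a)<\min(v(a,b),v(a,x))$ and a germ $\psi:b\to u$. Put
$$\tilde\phi(x)=f_\psi^{-1}f_{\psi\phi}(x).$$
By (7.3), any two choices of $(u,\psi)$ give the same value as a third choice that is farther away. So $\tilde\phi$ is a well-defined isometry of $X$ with germ $\phi$ at $a$. It is $\overline{ab}$-definable, and $\phi\mapsto\tilde\phi$ respects composition.

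Applying Step 3 to both factors shows that $\tilde\phi=\tilde\theta$ whenever $\theta$ is the germ of $\tilde\phi$ at some point. Hence the maps $\tilde\phi$ form a transitive group $\Lambda$, and every germ extends to exactly one element of $\Lambda$. The group $G_\delta$ normalizes $\Lambda$.

**Step 5: $\Lambda$ is the group of dilations of an affine space.**

Fix $a\in X$. The stabilizer $\Lambda_a$ is finite by Step 1. Finitely generated subgroups of $\Lambda$ have finite orbits by (F1), so $\Lambda$ is locally finite.

A nonidentity $h\in\Lambda_a$ is $\overline a$-definable, so by (7.2) it moves every $x\ne a$. By (7.1),
$$v(hx,x)=v(x,a).\tag{7.4}$$
Apply Frobenius' theorem to the finite subgroups containing $\Lambda_a$. It shows that the elements of order prime to $|\Lambda_a|$ form a regular normal subgroup $P$ of $\Lambda$. Put $v(g)=v(ga,a)$ for $g\in P$.

An infinite locally finite group has an infinite abelian subgroup [HaK]. So some $g\ne1$ has infinite centralizer $Z$ in $P$. The infinite definable set $Za$ contains a cone. Translating by $Z$, it contains a cone around $a$.

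By (7.2), $g$ therefore commutes with every $h\in P$ such that $v(h)>v(g)$. By transitivity of $G_a$, this holds for every $g\neq 1$. Given $g,h\in P$, choose $k\in P$ with $v(k)<\min(v(g),v(h))$. Then $g$ commutes with $k$ and $kh$, and hence with $h$. So $P$ is abelian.

Identify $X$ with $P$, with $a$ as zero, and put $F_\delta=\Lambda_a\cup\{0\}\subseteq\mathrm{End}(P)$. For distinct $h,h'\in F_\delta$, (7.4) shows that $h-h'$ preserves $v$. It is onto by (F1). Its germ at $a$ is that of an element of $\Lambda_a$, and by (7.2) it equals that element.

So $F_\delta$ is a finite division ring, hence a field, and $\Lambda$ is the group of dilations.

**Step 6: compatibility of the levels.**

Let $\epsilon<\delta$, and let $\phi:a\to u$ with $v(a,u)<\epsilon$. Consider the map induced by $f_\phi$ at level $\epsilon$, and the canonical representative of its germ at $a_\epsilon$. Both are $\overline{au\epsilon}$-definable, so they coincide by (7.2).

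By the formula for $\tilde\phi$, dilations of $T_\delta$ thus induce dilations of $T_\epsilon$. This homomorphism is injective on point stabilizers, by (7.4). The stabilizers have equal size, since all levels are conjugate. Translations go to translations, by considering orders.

So the projection is affine with respect to a canonical isomorphism $F_\delta\to F_\epsilon$. We identify the fields along these isomorphisms. ∎

By connectedness, $G$ fixes $F$ pointwise. Let $V$ be the affine span of $M$ in $\varprojlim T_\delta$. It is a countable C-set with set of nodes $T$. The group $G$ acts on it affinely, and $v(x,y)$ depends only on $F(x-y)$.

For $Y\subseteq T_\gamma$, let $\langle Y\rangle$ be the affine span of $Y$ if $M$ is affine, and $Y$ itself if $M$ is degenerate.

**Proposition 8.** Let $M$ be levelled, and let $B$ consist of levels and balls. Then
$$S(B)_\gamma\subseteq\langle b_\gamma: b\in B\text{ a ball of level}\ge\gamma\rangle.$$

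*Proof.* By Lemma 6(a,d), we may discard the levels and the balls of level $<\gamma$, and replace each remaining ball by one of its points. We induct on the number of points. The cases of zero and one point are clear.

Let $a\in A$ and $s\in S(Ax)_\gamma\setminus S(A)$. Take $D,D'$ and an isometry as in Lemma 6(e), over $A\gamma$. In the degenerate case, $s=x_\gamma$.

In the affine case, the isometry agrees with a unique dilation $h$ on some cone $E$ around $x_\gamma$ of level $<\gamma$. By Lemma 6(a,d),
$$h(a_\gamma)\in S(A\gamma DD'E)_\gamma=S(A)_\gamma.$$
Finally, $s=h(a_\gamma)+\lambda(x_\gamma-a_\gamma)$ for some $\lambda\in F$. ∎

**Lemma 9.** If $M$ is affine, then $M$ is an affine basis of $V$, or the $F_0$-span of one for a subfield $F_0$ of $F$.

*Proof.* Suppose $y=\sum_{i=1}^n\lambda_ix_i\in M$ is an affine combination of independent points of $M$, with $n\ge2$ and all $\lambda_i\ne0$. Put $\lambda=\lambda_1$.

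The set of $x\in M$ with $y+\lambda(x-x_1)\in M$ is definable over $x_2\dots x_n$. It contains $x_1$, which is not algebraic over these points by Proposition 8. So it contains a cone around $x_1$. It is also definable over $x_1y$, so it contains the whole cone of $x_1$ at $x_1\wedge y$.

By 2-transitivity, $b+\lambda(x-a)\in M$ whenever $a,b,x\in M$ and $v(x,a)>v(a,b)$.

Now take arbitrary $a,b,x\in M$ and $k\ge2$. Choose $a=u_0,u_1,\dots,u_k=b$ in $M$ with $v(u_i,u_{i+1})<v(x,a)$ for all $i$. Inductively, $u_i+\lambda^i(x-a)\in M$. Since $\lambda$ has finite order, both $1$ and $\lambda$ belong to
$$F_0=\{\mu\in F: b+\mu(x-a)\in M\text{ for all }a,b,x\in M\}.$$

This set is closed under sums and products, so it is a subfield, and $M$ is an $F_0$-affine subspace. All coefficients in relations of the above kind lie in $F_0$. So an $F_0$-affine basis of $M$ is $F$-independent. ∎

## 8. Recovering the group

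Again let $M$ be any connected block. Let $N_t$ be the closure of the group induced on $R_t$ by $G_t$. It is a local group. Fix $t_0$, and put $R=R_{t_0}$ and $N=N_{t_0}$. A *sibling tuple* is a nonempty tuple of cones with a common base.

**Lemma 10.** Let $D\in B$ be a cone. Suppose that for every $x\in D$, no node in $D$ lies in $\overline{Bx}$. Then sibling tuples based in $D$ which are $G$-conjugate are $G_B$-conjugate.

*Proof.* By Lemma 1, $G_B$ is 2-transitive on $D$. So we may assume both tuples lie in $R_t^n$ for one node $t$ in $D$.

The group $N'$ of $Bt$-elementary permutations of $R_t$ is 2-transitive. It is open in $N_t$ by (F5), and so has finite index by (F6). Let $\Omega$ be a finite set of representatives for the orbits on $R_t^n$ of its normal core.

We claim that $\mathrm{tp}(B)$ has a $G$-invariant extension over $M$ in which the copy of $D$ contains $M$.

Work in an elementary extension. Start with the cone containing $M$ at a node below all of $T$. Its type over $M$ is unique by o-minimality, and so is invariant. Write $B\subseteq\mathrm{dcl}(b_1\dots b_k)$ with $b_i\in M$, and add copies of the $b_i$ one at a time.

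Let $c$ be the tuple built so far. By Lemma 1, the next required type over $c$ is realized by a generic point $x$ of some irreducible ball $E\in\overline c$. Here generic means that $x$ lies in no proper subball of $E$ algebraic over $Mc$. The ball $E$ then determines $\mathrm{tp}(x/Mc)$.

As $E$ varies there are only finitely many resulting types $\mathrm{tp}(cx/M)$, and $G$ permutes them. Their stabilizers are closed of finite index, so by connectedness they are all invariant. This proves the claim.

Realize the restriction of this type to $\Omega$ by $B^*$ in $M^{eq}$. Then $B^*t\equiv Bt$. So the group of $B^*t$-elementary permutations of $R_t$ is conjugate to $N'$ in $N_t$, and contains its core. By invariance, $G$-conjugate members of $\Omega$ are conjugate over $B^*$. So this group has the same orbits on $R_t^n$ as $N_t$, and therefore so does $N'$. ∎

We now make $M$ into a realization of a datum with $H=N$, so that $G\le U^\circ$. All labels will be elementary maps. Thus two sibling tuples will be $G$-conjugate exactly when their labels are $N$-conjugate.

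**Unlevelled case (type I).** Choose any labels induced by elements of $G$.

**Degenerate case (type II).** Let $s,t$ have the same level, and let $D$ be a cone containing both. Put $O_D=(M\setminus D)\cup\{D\}$, and note that $\Gamma\subseteq\mathrm{dcl}(O_D)$. A *link* is a partial map $R_s\to R_t$ which, together with $s\mapsto t$, is elementary over $O_D$.

This notion does not depend on $D$. It suffices to consider a finite map, which together with $s,t$ is definable over some $A\subseteq[s\wedge t]$. By Proposition 8 and Lemma 6(a), no node below $s\wedge t$ lies in $\overline A$. So all possible cones $D$ are conjugate over $A$.

By Proposition 8, $D$ is free over every finite subset of $O_D\cup\Gamma$. So any cone at $s$ is linked to any cone at $t$. By (F5) and back-and-forth, every finite link extends to a bijective link.

The bijective links form a $G$-invariant groupoid. Those from $R$ to itself therefore form a closed, transitive, normal subgroup $K$ of $N$.

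On each level, choose one label induced by $G$ and transport it to the other nodes by links. The bijective links $R_s\to R_t$ are then the maps in $\ell_t^{-1}K\ell_s$. Hence $G\le U^\circ$.

**Affine case (type III).** The sets $R_t$ of level $\gamma$ are affine spaces over a common vector space $W_\gamma$. A tuple $\mathbf w$ from $W_\gamma$ is definable from a sibling tuple at any node of that level. So Proposition 8 gives $S(\gamma\mathbf w)=\emptyset$, and all cones of level $\gamma$ are conjugate over $\gamma\mathbf w$.

Thus all translations $R_s\to R_t$ are elementary. In particular, $N$ is a group of affine maps containing the translations. On each level, choose one label induced by $G$ and transport it by translations. With Lemma 9, this gives a realization, and $G\le U^\circ$.

**Proposition 11.** $G=U^\circ$.

*Proof.* Since $G$ is closed, it suffices to show that $G$ induces every partial isomorphism $f:A\to A'$. We compose $f$ with elements of $G$ until it becomes the identity. Primes denote the objects corresponding under $f$.

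*Type I.* List the meets $t_1,\dots,t_k$ of $A$ in an order extending the tree order. Let $\mathbf d_i$ list the cones at $t_i$ that meet $A$. The tuples $\mathbf d_i$ and $\mathbf d_i'$ are $G$-conjugate, so we can arrange $\mathbf d_1=\mathbf d'_1$.

Suppose $B=\mathbf d_1\dots\mathbf d_{i-1}$ has been matched. Then $t_i$ and $t_i'$ lie in the same cone $D\in B$, which contains no earlier meet. For every $x\in D$, the set $B$ is definable from $x$ and points outside $D$. By Proposition 5, Lemma 10 applies. So we can match $\mathbf d_i$ while fixing $B$.

At the end, each $a\in A$ lies with $f(a)$ in a minimal listed cone. By the same argument, this cone is one type over the listed cones and the other points. So we can match the points one at a time.

*Types II and III.* Let $\gamma_1<\dots<\gamma_k$ be the levels of the meets of $\langle A\rangle$. Let $B_i$ list the cones of levels $\gamma_1,\dots,\gamma_i$ containing the points of $\langle A\rangle$. Suppose $B_{i-1}=B'_{i-1}$.

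Choose $a_0,\dots,a_m\in A$, with cones $D_0,\dots,D_m$ of level $\gamma_{i-1}$, as follows. In type II, the $D_j$ enumerate the listed cones of that level. In type III, they form an affine basis of those cones. For $i=1$, take $m=0$ and $D_0=M$. Put $t_j=(a_j)_{\gamma_i}$.

For $i>1$, Proposition 8 and Lemma 6(a) show that $\Gamma(B_{i-1}x)$ has no element above $\gamma_{i-1}$, for any $x\in M$. So Lemma 10 applies to $D_0$ over $B_{i-1}$. For $i=1$ its conclusion is trivial.

In type II, let $\mathbf d_j$ list the cones at $t_j$ that meet $A$. Let $nK$ be the coset attached to $f$ at level $\gamma_i$. Let $\mathbf e$ be the tuple at $t_0$ carrying the labels of $\mathbf d_0\dots\mathbf d_m$, and let $\mathbf e'$ be the tuple at $t'_0$ carrying their $n$-images. Each $\mathbf d_j$ is linked to the corresponding part of $\mathbf e$, and each $\mathbf d'_j$ to the corresponding part of $\mathbf e'$.

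By Lemma 10 we may assume $\mathbf e=\mathbf e'$. Then $\mathbf d_j\mapsto\mathbf d'_j$ is a link. For $i>1$ it is therefore elementary over $B_{i-1}$ and all $\mathbf d_l,\mathbf d'_l$ with $l\ne j$, since these lie in $\mathrm{dcl}(O_{D_j})$. Matching the $\mathbf d_j$ in turn gives $B_i=B_i'$. For $i=1$ we simply match $\mathbf d_0$.

In type III, let $\mathbf e$ list the cones at $t_0$ that meet $\langle A\rangle$. By Lemma 10 we may assume $\mathbf e=\mathbf e'$, and hence $\gamma_i=\gamma_i'$.

For $j\ge1$, let $E_j$ be the cone of $a_j$ at $t_j$. By Proposition 8 and affine independence, $D_j$ is free over $B_{i-1}\mathbf eE_1\dots E_{j-1}$. So we can match the $E_j$ in turn.

Every point of $\langle A\rangle$ has the form $e+\sum_j\mu_j(a_j-a_0)$ with $e\in\langle A\rangle\cap D_0\subseteq[t_0]$. Since $f$ is affine, it follows that $B_i=B'_i$.

In both types, once $B_k$ is matched, choose $a_j$ and $D_j$ in the same way at level $\gamma_k$. Then $D_j$ is free over $B_ka_0\dots a_{j-1}$, so we can match the $a_j$ in turn. They enumerate $A$ in type II, and form an affine basis of $\langle A\rangle$ in type III. So $f$ is now the identity. ∎

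## 9. Proof of Theorem B

**Existence.** Take a datum and a realization from §4. The map $g\mapsto g_tN$ is a homomorphism $U\to H/N$ with kernel $U^\circ$.

It is onto. Given $h\in H$, replace all labels by $h^{-1}\ell_t$. In type III, also twist the scalars of $V$ by the field automorphism that makes the new labels affine. Proposition 2, applied to the old and new realizations, gives an element of $U$ with local actions in $hN$.

So $U$ is a finite extension of $U^\circ$. It is therefore the automorphism group of a reduct which retains C, and this reduct is a block. Proposition 2 also shows that the choice of realization is irrelevant.

**Completeness.** Let $M$ be any block, and put $G^\circ=G_{\overline\emptyset}$. By §§5–8, $G^\circ=U^\circ$ for some realization on $M$.

The group $G$ normalizes $G^\circ$, so it preserves the objects constructed canonically from $G^\circ$. These are the $G^\circ$-elementary bijections between the sets $R_t$ and, where they exist, the levels, the links and the groups of dilations.

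Hence $g_tNg_s^{-1}=N$ for all $g\in G$ and all $s,t$. In types II and III, $g_tKg_s^{-1}=K$ when $s,t$ have the same level. In type III, $g$ acts semi-affinely on $V$.

Thus $g\mapsto g_tN$ is a homomorphism from $G$ into the normalizer of $N$ modulo $N$, with kernel $G^\circ$. Write its image as $H/N$. This gives a datum with $G\le U$. The two groups have the same kernel and image under this homomorphism, so $G=U$.

**Uniqueness.** We recover the datum from $U$, using Proposition 2.

The group $U^\circ$ is the least closed subgroup of finite index. The groups $N$ and $H$ are the closures of the groups induced on $R_t$ by $U_t^\circ$ and $U_t$.

The datum has type I exactly when all pairs of incomparable nodes are conjugate. Otherwise the level function is intrinsic, since by (F1) a definable isomorphism between two branches is unique.

For distinct $s,t$ of the same level, the closure of the group induced by $U^\circ_{st}$ on $R_s\sqcup R_t$ is $\{(n,n'):nK=n'K\}$. The kernel of its action on $R_s$ recovers $K$.

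For nonempty $A$, the nodes of level $\gamma$ algebraic over $A\gamma$ are exactly those in $\langle a_\gamma:a\in A\rangle$. These nodes are clearly algebraic. Conversely, add a point $b$ with $v(a,b)=\gamma$ for some $a\in A$. Every other node of level $\gamma$ lies in a cone missing $\langle Ab\rangle$, and the points of this cone are conjugate under $U^\circ_{Ab}$.

This distinguishes types II and III. In type III it recovers the finite affine subspaces of each $T_\gamma$. By the fundamental theorem of affine geometry, it recovers $F$ and the affine structure of the subquotients $R_t$, up to a field automorphism.

Finally, in type III the largest size of $\overline{abc}\cap M$ for $a,b,c\in M$ is $3$ if $F_0=*$, and $|F_0|^2$ otherwise. This recovers $F_0$. ∎
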